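\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\rs}{\rho^{\mathrm{s}}_L}

\begin{document}

\begin{center}
{\Large\bf On the superfluid--insulator transition of interacting\\[1mm] bosons in the Luttinger--Sy model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the Luttinger--Sy model with a repulsive contact interaction at zero temperature, that is, the Lieb--Liniger gas among Poisson point impurities of finite strength. We determine the critical chemical potential $\mu_c$ for superfluidity as the largest zero of an explicit series. For $\mu\le\mu_c$ the superfluid fraction vanishes in the thermodynamic limit, uniformly in the coupling constant. At every coupling and almost every $\mu<\mu_c$, the superfluid density and the one-particle density matrix decay at least like stretched exponentials, and there is no Bose--Einstein condensation. For $\mu>\mu_c$, in a joint limit of large volume and weak coupling, condensation is complete and the superfluid fraction has a strictly positive limit, which vanishes linearly at $\mu_c$.
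\end{abstract}

\section{Introduction}

The subject of this paper is the transition from an insulator to a superfluid in a one-dimensional gas of repulsive bosons in a random potential. We work in the Luttinger--Sy (LS) model \cite{LS}, whose potential consists of $\delta$-functions of mass $\gamma\in(0,\infty)$ at the atoms of a Poisson process of intensity $\nu$. The particles repel each other through a contact interaction with coupling constant $g>0$. Two notions of coherence have to be distinguished. Bose--Einstein condensation (BEC) means that the one-particle density matrix has an eigenvalue of the order of the particle number \cite{PO}. Superfluidity means that the ground-state energy on a ring responds to a twist of the boundary condition as if a positive fraction of the particles were free.

In the ideal gas the impurities create a condensate in the one-particle ground state. This was proved by Lenoble and Zagrebnov \cite{LZ} for $\gamma=\infty$ and by Kerner, Pechmann and Spitzer \cite{KPS19b} for finite $\gamma$; see \cite{KPS20,Pe,Sz} for later developments. That condensate is localized, and repulsion drives the particles out of it \cite{KPS19a,KP,BKPS}. Much less is known about the state that replaces it. In a Gross--Pitaevskii (GP) limit of the present model, Seiringer, Yngvason and Zagrebnov \cite{SYZ} showed that BEC persists. K\"onenberg, Moser, Seiringer and Yngvason \cite{KMSY} found one regime of parameters with an arbitrarily small superfluid fraction and another with complete superfluidity, but did not locate the transition. In the thermodynamic limit, Seiringer and Warzel \cite{SW} proved the absence of BEC and superfluidity in a disordered gas with $g=\infty$, which maps to free fermions.

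Physicists expect an insulating Bose glass at low density and a superfluid at high density \cite{GS,FWGF}. At weak coupling the transition is attributed to rare, almost impenetrable barriers, called weak links, whose strengths follow a power law \cite{AKPR,VA,PPS,YPPS}. In these works the power law is postulated or derived heuristically. The phase boundary has been estimated by scaling arguments \cite{FNP} and computed numerically \cite{FWS09,FWS11}. To the best of our knowledge, no exact expression for it has been given.

We prove the power law, compute its exponent, and obtain from it a critical chemical potential $\mu_c\in(\nu\gamma,2\nu\gamma]$ with the following properties. Here $L$ is the length of the ring.
\begin{enumerate}
\item[(a)] For $\mu\le\mu_c$ the superfluid fraction tends to zero as $L\to\infty$, uniformly in $g>0$.
\item[(b)] For every $g>0$ and almost every $\mu<\mu_c$, the superfluid density and the one-particle density matrix obey stretched exponential bounds, and BEC is absent.
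\item[(c)] For $\mu>\mu_c$, as $L\to\infty$ and $gL^4\to0$, there is complete BEC and the superfluid fraction has a positive limit. Near $\mu_c$ this limit is of order $\mu-\mu_c$.
\end{enumerate}
Thus $\mu_c$ is exactly the chemical potential up to which no choice of the coupling constant makes the gas superfluid. Statements (a) and (b) apply to the many-body ground state at fixed coupling, whereas (c) is proved only in the joint limit.

The observation behind (a) is that, whatever the value of $g$, the square root of the many-body density is a subsolution of the \emph{linear} one-particle equation at energy $\mu$. This is a version of the Schr\"odinger inequality of M.~and T.~Hoffmann-Ostenhof \cite{HO}. It makes the density small inside every barrier, and Leggett's bound \cite{Le} then controls the superfluid density. We analyze the barriers through the Markov process of Frisch and Lloyd \cite{FL} and a martingale of the type used by Kesten \cite{Ke}; related moments of solutions without zeros appear in \cite{FLRT}. For (b) we turn the Coulomb blockade picture of \cite{AKPR} into an Agmon estimate \cite{Ag}. For (c) we show that the nonlinearity of the GP equation does not change the exponent, and use energy bounds in the spirit of \cite{LSSY,SYZ}.

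Section~\ref{sec:prel} introduces the model and the one-particle problem that determines $\mu_c$. In Section~\ref{sec:main} we identify $\mu_c$ (Theorem~\ref{thm:crit}) and prove (a), (b) and (c) (Theorems~\ref{thm:ins}, \ref{thm:loc} and~\ref{thm:sf}). The lemmas used along the way are proved in the appendix.

\section{Preliminaries}\label{sec:prel}

Let $X(\omega)=\{x_j(\omega):j\in\mathbb Z\}$ be a Poisson point process on $\R$ with intensity $\nu>0$, defined on a probability space $(\Omega,\mathcal F,\PP)$. For $\gamma>0$ we set
\[
V:=\gamma\sum_{j\in\mathbb Z}\delta(\cdot-x_j(\omega))\ ,
\]
regard $V$ as a measure, and suppress $\omega$. The chemical potential is $\mu>0$, and $k:=\sqrt\mu$. A \emph{gap} is an interval of length $2\pi/k$ without atoms. Positive constants $c,C$ may change from line to line. They depend on $\nu,\gamma$ and, locally uniformly, on $\mu$. They depend on $g$ only in the proof of Theorem~\ref{thm:loc}.

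For $L\ge1$ let $\Lambda_L:=[-L/2,L/2]$, viewed as a ring. For $g>0$ and $\theta\in[0,\pi]$ the $N$-particle Hamiltonian
\begin{equation}
H_{L,N}(\theta):=\sum_{i=1}^N\big(-\partial_i^2+V(y_i)\big)+g\sum_{i<j}\delta(y_i-y_j)
\end{equation}
is defined by its quadratic form on the symmetric functions $\Psi\in H^1(\Lambda_L^N)$ that satisfy $\Psi(L/2,\cdot)=\ue^{\mathrm i\theta}\Psi(-L/2,\cdot)$. In the grand-canonical ensemble we put
\begin{equation}
K_L(\theta):=\bigoplus_{N\ge0}\big(H_{L,N}(\theta)-\mu N\big)\ ,\qquad E_L(\theta):=\inf\operatorname{spec}K_L(\theta)\ .
\end{equation}
By Lemma~\ref{lem:cell}(i) the infimum is attained at a finite $N$. A \emph{ground state} is a normalized eigenfunction $\Psi\ge0$ of $K_L(0)$ with eigenvalue $E_L(0)$ and a definite particle number $N$. If there are several, our statements hold for each of them. We write $\langle\cdot\rangle$ for the expectation in $\Psi$ and define
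\[
\Gamma_L(x,y):=N\int\Psi(x,Y)\Psi(y,Y)\,\ud Y\ ,\qquad n_L(x):=\Gamma_L(x,x)\ ,\qquad \rho_L:=N/L\ .
\]
The operator with kernel $\Gamma_L$ is the one-particle density matrix.

\begin{defn}[Superfluidity and condensation]
Fix $\theta\in(0,\pi]$. The \emph{superfluid density} is
\begin{equation}
\rs:=L\,\theta^{-2}\big(E_L(\theta)-E_L(0)\big)\ge0\ ,
\end{equation}
and $\rs/\rho_L$ is the \emph{superfluid fraction}. BEC is \emph{absent} if $\|\Gamma_L\|/N\to0$ and \emph{complete} if $\|\Gamma_L\|/N\to1$ as $L\to\infty$.
\end{defn}

\begin{remark}
We use two standard facts about real, symmetric Lipschitz functions $G$ on $\Lambda_L^N$. If $G$ is periodic, the eigenvalue equation gives
\begin{equation}\label{eq:IMS}
\big(G\Psi,(K_L(0)-E_L(0))G\Psi\big)=\langle|\nabla G|^2\rangle\ .
\end{equation}
The same identity holds with Neumann boundary conditions. If instead $G(L/2,\cdot)=G(-L/2,\cdot)+1$, the trial function $\ue^{\mathrm i\theta G}\Psi$ gives
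\begin{equation}\label{eq:trial}
\rs\le L\langle|\nabla G|^2\rangle\ .
\end{equation}
\end{remark}

At weak coupling the gas is described by the GP equation
\begin{equation}\label{eq:GP}
-\varphi''+V\varphi+\varphi^3=\mu\varphi\ .
\end{equation}
If $\Lambda_L$ contains a gap, the functional $\int(|\varphi'|^2+(V-\mu)|\varphi|^2+\frac12|\varphi|^4)$ on the ring takes negative values. It then has a positive minimizer $\varphi_L$, which solves \eqref{eq:GP}. Truncation shows that $\varphi_L\le k$. By Lemma~\ref{lem:GP}, equation \eqref{eq:GP} almost surely has exactly one solution $\varphi:\R\to(0,k]$, and this solution is a stationary ergodic process.

We now turn to the linear problem. For $x\notin X$ let $u$ solve
\[
u''=(V-\mu)u\ ,\qquad u(x)=1\ ,\quad u'(x)=0\ .
\]
Denote by $T_+(x)$ and $T_-(x)$ the maximum of $u$ between $x$ and its first zero to the right and to the left, respectively. If only points within distance $\ell$ of $x$ are admitted, we write $T^\ell_\pm(x)$. Since $u$ has a zero in every gap, $T_\pm(x)$ are finite. They are independent and identically distributed. A weak link is a place where both are large.

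The pair $(u,v):=(u(x),u'(x+))$, stopped when $u$ vanishes, is a Markov process on $\{u>0\}$ with generator
\begin{equation}
\cL F:=v\,\partial_uF-\mu u\,\partial_vF+\nu\big[F(u,v+\gamma u)-F(u,v)\big]\ .
\end{equation}
We set $z:=v/u$, $r:=(\mu u^2+v^2)^{1/2}$ and
\[
\tau(z):=\int_{-\infty}^z\frac{\ud y}{\mu+y^2}\in(0,\pi/k)\ ,\qquad \xi(z):=\Big(\frac{\mu+(z+\gamma)^2}{\mu+z^2}\Big)^{1/2}\ .
\]
Between atoms $r$ is constant and $\tau(z)$ decreases at unit speed. At an atom $r$ is multiplied by $\xi(z)$ and $z$ increases by $\gamma$. Note that $|\ln\xi|\le\gamma/(2k)$. For $q\ge0$ we define
\begin{equation}\label{eq:Q}
Q_q(z):=\frac{\nu\,\xi(z)^q}{\mu+z^2}\,\ue^{-\nu[\tau(z+\gamma)-\tau(z)]}\ ,\qquad (\cK_qf)(z):=\int_{-\infty}^zQ_q(w)f(w+\gamma)\,\ud w\ .
\end{equation}
Let $\sigma(q,\mu)$ be the spectral radius of $\cK_q$ on $C([-\infty,\infty])$. Finally, let
\begin{equation}\label{eq:D}
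D(\mu):=1+\sum_{n=1}^\infty(-1)^n\int\limits_{\substack{w\in\R^n\\ w_{i+1}>w_i+\gamma}}\ \prod_{i=1}^nQ_1(w_i)\,\ud w\ .
\end{equation}
The $n$th term is bounded by $\|Q_1\|_{L^1}^n/n!$, so the series converges.

\section{Main results}\label{sec:main}

We begin with the distribution of the weak links, which singles out the critical point.

\begin{theorem}[Critical chemical potential]\label{thm:crit}
For every $\mu>0$ there is a unique $\alpha=\alpha(\mu)>0$ with $\sigma(\alpha,\mu)=1$. For all $t\ge1$ and $0<\epsilon\le1$,
\begin{equation}\label{eq:tails}
ct^{-\alpha}\le\PP(T_+(0)\ge t)\le Ct^{-\alpha}\ ,\qquad c\epsilon^{2\alpha}\le\PP(\varphi(0)\le\epsilon)\le C\epsilon^{2\alpha}\ .
\end{equation}
The function $\alpha$ is continuous and non-decreasing, and it equals $1$ at exactly one point $\mu_c$. This point is the largest zero of $D$. Moreover,
\begin{gather}
\nu\gamma<\mu_c\le\nu\gamma+\min\big\{\nu\gamma,(\nu\gamma^2/2)^{2/3}\big\}\ ,\qquad \lim_{\gamma/\nu\to\infty}\frac{\mu_c}{\nu\gamma}=2\ ,\label{eq:bounds}\\
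c(\mu-\mu_c)\le\alpha(\mu)-1\le C(\mu-\mu_c)\qquad\text{for }\mu_c\le\mu\le\mu_c+1\ .\label{eq:lin}
\end{gather}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:K}, $\alpha$ is well defined and locally Lipschitz continuous. That lemma also provides a function $F_\alpha$ with $\cL F_\alpha=0$ and $0<F_\alpha\le r^\alpha$ on $\{u>0\}$. It vanishes when the process is stopped, and $F_\alpha\ge cr^\alpha$ on $\{v\ge0\}$.

\emph{Step 1: the linear equation.} Start the process in a state $(u_0,v_0)$ with $r<kt$, and run it until $r\ge kt$ or $u=0$. Now $r$ can increase only at an atom after which $v>0$. In the first case the final state therefore has $v>0$ and $kt\le r\le Ct$. From there on $r$ does not decrease until $v=0$, where $ku=r$. Since always $ku\le r$, the first case occurs exactly if $u$ reaches $t$ before it vanishes. Optional stopping gives
\begin{equation}\label{eq:reach}
cF_\alpha(u_0,v_0)\,t^{-\alpha}\le\PP(u\text{ reaches $t$ before it vanishes})\le CF_\alpha(u_0,v_0)\,t^{-\alpha}\ .
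\end{equation}
The choice $(u_0,v_0)=(1,0)$ proves the first part of \eqref{eq:tails}.

\emph{Step 2: the GP equation.} Since $\varphi''\ge(V-\mu)\varphi$, Lemma~\ref{lem:comp} gives $\varphi(0)\le k/\min\{T_+(0),T_-(0)\}$. The lower bound on $\PP(\varphi(0)\le\epsilon)$ follows by independence.

For the upper bound put $Z:=1+2V([-1,1])$. By Lemma~\ref{lem:GP}(i) and $(\varphi'/\varphi)'\le V$ we have $\varphi'/\varphi\le Z$ on $[0,1]$. Let $y$ solve \eqref{eq:GP} to the right of $1$, with $y(1)=\epsilon\ue^Z$ and $y'(1+)=Zy(1)$. If $\varphi(0)\le\epsilon$, the ratio $p:=y/\varphi$ satisfies
\[
p(1)\ge1\ ,\qquad p'(1)\ge0\ ,\qquad (\varphi^2p')'=\varphi^4p(p^2-1)\ .
\]
Hence $p\ge1$ as long as $y$ exists, and $y$ has no zero. The same holds for the mirror image of this construction to the left of $-1$. Given the atoms in $[-1,1]$, these two events are independent. Lemma~\ref{lem:nonlin} thus yields
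\[
\PP(\varphi(0)\le\epsilon)\le C\,\E\big[(\epsilon\,\ue^Z(k+Z))^{2\alpha}\big]\le C\epsilon^{2\alpha}\ .
\]

\emph{Step 3: monotonicity.} We display all parameters and write $\alpha(\nu,\gamma,\mu)$. By comparison in the Riccati equation $z'=V-\mu-z^2$, the variable $T_+$ is non-increasing in $\mu$ and non-decreasing in $\gamma$. By \eqref{eq:tails}, $\alpha$ has the opposite monotonicities. A change of the unit of length therefore gives, for $s>1$,
\[
\alpha(\nu,\gamma,s^2\mu)=\alpha(\nu/s,\gamma/s,\mu)\ge\alpha(\nu/s,\gamma,\mu)\ .
\]
Since $\tau(z+\gamma)-\tau(z)\le\gamma/\mu$, replacing $\nu$ by $\nu/s$ multiplies $Q_q$ by at most $s^{-(1-\nu\gamma/\mu)}$. Raising $q$ by $\eta>0$ multiplies it by at most $\ue^{\eta\gamma/(2k)}$. The spectral radius is monotone in $Q_q$ by \eqref{eq:sigma}. Consequently,
\begin{equation}\label{eq:strict}
\alpha(s^2\mu)\ge\alpha(\mu)+\frac{2k}{\gamma}\Big(1-\frac{\nu\gamma}{\mu}\Big)\ln s\qquad\text{if }\mu>\nu\gamma\ .
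\end{equation}

\emph{Step 4: location of $\mu_c$.} Let first $\mu=\nu\gamma$ and $v_+:=\max\{v,0\}$. Then $\cL v_+=0$ for $z>0$ and $\cL v_+=\nu u(z+\gamma)_+$ for $z<0$. Write $v_+=r\ue^{-\nu\tau(z)}h(z)$. The function $h$ is bounded, non-negative and supported in $[0,\infty]$. By \eqref{eq:gen}, $\cK_1h-h$ is non-negative and equals a positive constant on $[0,\infty]$. Hence $\cK_1h\ge(1+c)h$, so that $\sigma(1,\nu\gamma)>1$ and $\alpha(\nu\gamma)<1$.

Next, for $\beta>0$ let $F:=v+R\ge0$, where $R:=(v^2+\beta u^2)^{1/2}$. If $\beta=\mu$, then $R$ is constant between atoms and $|\partial_vR|\le1$, so $\cL F\le(2\nu\gamma-\mu)u$. If $\beta=\mu-\nu\gamma$, Taylor's formula with $\partial_v^2R\le(\sqrt\beta u)^{-1}$ gives
\[
\cL F\le-\beta u+(\beta-\mu+\nu\gamma)\frac{uv}{R}+\frac{\nu\gamma^2u}{2\sqrt\beta}=\Big(\frac{\nu\gamma^2}{2\sqrt\beta}-\beta\Big)u\ .
\]
If $\mu$ equals the upper bound in \eqref{eq:bounds}, one of these choices makes $F$ a non-negative supermartingale. At a maximum of $u$ we have $F=\sqrt\beta u$. Hence $\PP(T_+(0)\ge t)\le1/t$, and $\alpha(\mu)\ge1$.

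Continuity and \eqref{eq:strict} now give the existence and uniqueness of $\mu_c$, the inequalities in \eqref{eq:bounds}, and the lower bound in \eqref{eq:lin}. The upper bound in \eqref{eq:lin} is the Lipschitz continuity of $\alpha$. We have $\sigma(1,\mu_c)=1$, and $\sigma(1,\mu)<1$ for $\mu>\mu_c$. By Lemma~\ref{lem:K}(iii), $\mu_c$ is the largest zero of $D$. Finally, \eqref{eq:sigmalow} at $\mu=\mu_c$ gives
\[
1\ge\nu\ue^{-\pi\nu/k}\int_{-\gamma/2}^{\gamma/2}\frac{z+\gamma}{(\mu_c+z^2)^{3/2}}\,\ud z\ge\frac{2\nu\gamma}{\mu_c}\,\ue^{-\pi\sqrt{\nu/\gamma}}\,(1+8\nu/\gamma)^{-1/2}\ ,
\]
which proves the limit in \eqref{eq:bounds}.
\end{proof}

\begin{remark}
The weak-link exponent $\zeta$ of \cite{YPPS} corresponds to $1-1/\alpha$. The bounds \eqref{eq:tails} contain no logarithmic corrections, in agreement with the postulate made there. Note also that $\mu_c$ lies strictly above the mean value $\nu\gamma$ of the potential.
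\end{remark}

The next theorem shows that the same weak links obstruct the flow of the many-body system, however strong or weak the repulsion is.

\begin{theorem}[Absence of superfluidity]\label{thm:ins}
Let $0<\mu\le\mu_c+1$. Almost surely, $c(1+g^{-1})\le\rho_L\le C(1+g^{-1})$ for all large $L$, simultaneously for all $g>0$, and
\begin{equation}
\limsup_{L\to\infty}\ \sup_{g>0}\ \sup_{0<\theta\le\pi}\ \frac{\rs}{\rho_L}\le C(\mu-\mu_c)_+\ .
\end{equation}
In particular, the superfluid fraction tends to zero for all $\mu\le\mu_c$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:HO}, $n_L\le M:=C(1+g^{-1})$, which bounds $\rho_L$ from above. Almost surely, $\Lambda_L$ contains at least $cL$ disjoint gaps for large $L$. In each of them we place $p:=1+\lfloor k/g\rfloor$ particles in the lowest Dirichlet mode. The energy per gap, including the chemical potential, is
\[
-\frac{3\mu}{4}p+\frac{3k}{8\pi}gp(p-1)\le-\frac{\mu p}{2}\ .
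\]
Since $E_L(0)\ge-\mu N$, we obtain $\rho_L\ge c(1+g^{-1})$.

In \eqref{eq:trial} we choose $G=\sum_is(y_i)$, where $s$ increases from $0$ to $1$ and $s'$ is proportional to $(n_L+\eta)^{-1}$. The limit $\eta\searrow0$ gives Leggett's bound
\[
\rs\le L\Big(\int_{\Lambda_L}n_L^{-1}\,\ud x\Big)^{-1}\ .
\]
By Lemma~\ref{lem:HO}, $w:=\sqrt{n_L}$ satisfies $w''\ge(V-\mu)w$. For fixed $\ell$, Lemma~\ref{lem:comp} therefore implies
\[
\int_{\Lambda_L}n_L^{-1}\,\ud x\ge\frac1M\int_{-L/2+\ell}^{L/2-\ell}\min\{T_+^\ell(x),T_-^\ell(x)\}^2\,\ud x\ .
\]
The last integral depends neither on $g$ nor on $\theta$. We apply the ergodic theorem and then let $\ell\to\infty$ by monotone convergence. The limit superior in question is thus at most $C/\E[\min\{T_+(0),T_-(0)\}^2]$. By \eqref{eq:tails},
\[
\E\big[\min\{T_+(0),T_-(0)\}^2\big]\ge\int_1^\infty2t\,\PP(T_+(0)\ge t)^2\,\ud t\ge c\int_1^\infty t^{1-2\alpha}\,\ud t\ .
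\]
This is infinite for $\alpha\le1$ and at least $c/(\alpha-1)$ for $\alpha>1$. The claim follows from \eqref{eq:lin}.
\end{proof}

For $\alpha<1$ a segment of length $\ell$ contains many links whose transparency is much smaller than $1/\ell$. For most values of $\mu$ they fix the number of particles between them. This leads to much stronger bounds.

\begin{theorem}[Localization and absence of BEC]\label{thm:loc}
There are exponents $a=a(\mu)>0$, $0<\mu<\mu_c$, such that the following holds almost surely. For every $g>0$ and Lebesgue-almost every $\mu\in(0,\mu_c)$ there is an $L_0=L_0(\omega,g,\mu)$ such that, for all $L\ge L_0$ and $\theta\in(0,\pi]$,
\begin{equation}
\rs\le\ue^{-L^a}\ ,\qquad\|\Gamma_L\|\le L^{1-a}\ ,\qquad\Gamma_L(0,x)\le\ue^{-|x|^a}\quad\text{for }L_0\le|x|\le L/8\ .
\end{equation}
In particular, BEC is absent.
\end{theorem}

\begin{proof}
It suffices to treat $\mu\le\mu_1$, where $\mu_1$ is taken from a fixed sequence increasing to $\mu_c$. Let $\alpha:=\alpha(\mu_1)<1$, $\delta:=(1-\alpha)/5$ and $b:=(\mu_1+1)^{-1/2}$. We prove the claim with $a=\delta/4$. The length $\ell$ runs through the sequence $(j^{2/\delta})_{j\ge1}$ and is always large. We set
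\[
t:=\ell^{(1+3\delta)/2}\ ,\qquad m:=\lceil\ell^\delta\rceil\ ,\qquad\Delta:=\ell^{-1-\delta}\ ,
\]
and write $M$ for the constant of Lemma~\ref{lem:HO} at chemical potential $\mu_1+1$.

\emph{Step 1: barriers.} Call $y$ a barrier if the zone $[y-b,y+b]$ contains no atom and the solution of
\begin{equation}\label{eq:barrier}
u''=(V-\mu_1-\mathbf 1_{[y-b,y+b]})u\ ,\qquad u(y)=1\ ,\quad u'(y)=0\ ,
\end{equation}
reaches the value $t$ on both sides of $y$, before it vanishes and within distance $\ln^2\ell$. In the zone, $u(x)=\cos((x-y)/b)>0$. The probability that $u$ has no zero over a distance $\ln^2\ell$ is at most $\exp(-c\ln^2\ell)$. By \eqref{eq:reach}, a given point is therefore a barrier with probability at least $ct^{-2\alpha}$.

Divide $[-\ell,\ell]$ into $m$ equal blocks. The middle third of each block admits $c\ell^{1-\delta}/\ln^2\ell$ independent trials, and $\ell^{1-\delta}t^{-2\alpha}\ge\ell^\delta$. By the Borel--Cantelli lemma, almost surely and for all large $\ell$, each middle third contains a barrier. We fix one in each block and denote them by $b_1<\dots<b_m$. Let $Z$ be the union of their zones and $N_Z$ the number of particles in $Z$. For $L\ge2\ell$ the barriers cut the ring into $S_j:=(b_j,b_{j+1})$, $j<m$, and a remaining arc $S_m$. Let $N_j$ be the number of particles in $S_j$.

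\emph{Step 2: decoupling.} Let $\widetilde K_j$ be the grand-canonical Hamiltonian on $S_j$ with Neumann conditions and potential $V-\mathbf 1_Z$. Let $\widetilde E_j(\mu)$ be its ground-state energy. Neumann bracketing gives
\begin{equation}\label{eq:Neu}
K_L(0)-N_Z\ge\sum_{j=1}^m\widetilde K_j\ .
\end{equation}
Let $\widetilde\Psi_j$ be a ground state of $\widetilde K_j$ and $\widetilde n$ its density. We apply Lemmas~\ref{lem:HO} and~\ref{lem:comp} at the two ends of $S_j$, with $u$ from \eqref{eq:barrier}. This shows that $\widetilde n\le Mt^{-2}$ on $Z\cap S_j$.

Take $0\le\chi\le1$ with $\chi=0$ at the ends of $S_j$, $\chi=1$ outside $Z$, and $|\chi'|\le1/b$. The function $\widetilde\Psi_j\prod_i\chi(y_i)$ satisfies Dirichlet conditions and has squared norm at least $1-Ct^{-2}$. By \eqref{eq:IMS}, its energy with respect to $\widetilde K_j+N_Z$ is at most $\widetilde E_j+Ct^{-2}$ after normalization. The symmetrized product of these functions is a trial state on the ring. Hence
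\begin{equation}\label{eq:Dir}
E_L(0)\le\sum_{j=1}^m\widetilde E_j(\mu)+\epsilon\ ,\qquad\epsilon:=Cmt^{-2}\le\Delta/2\ .
\end{equation}

\emph{Step 3: charge gaps.} For $j<m$ the function $\widetilde E_j(\cdot)$ does not depend on $L$. It is concave and piecewise linear, and its slope is minus the particle number. On $(-\infty,\mu_1+1]$ this number is at most $M|S_j|$. These $m-1$ functions thus have at most $2M\ell$ kinks there in total. The set of $\mu\in(0,\mu_1]$ within distance $\Delta$ of a kink has measure at most $C\ell^{-\delta}$, which is summable along our sequence. So almost every $\mu$ lies outside this set for all large $\ell$, and we fix such a $\mu$.

For $j<m$, a single particle number $\bar N_j\le M|S_j|$ is then optimal for all chemical potentials in $[\mu-\Delta,\mu+\Delta]$. Using the two endpoints of this interval we get $\widetilde K_j\ge\widetilde E_j(\mu)+\Delta|N_j-\bar N_j|$. Together with \eqref{eq:Neu} and \eqref{eq:Dir}, this gives
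\begin{equation}\label{eq:form}
K_L(0)-E_L(0)\ge N_Z+\Delta\sum_{j<m}|N_j-\bar N_j|-\epsilon\qquad\text{for all }L\ge2\ell\ .
\end{equation}

\emph{Step 4: an Agmon estimate.} Let $\chi_j$ be the function on $[-L/2,L/2]$ that rises linearly from $0$ to $1$ across the $j$th zone and is constant on either side. Define
\[
h_j:=\sum_{i=1}^N\chi_j(y_i)+\bar N_1+\dots+\bar N_{j-1}\ ,\qquad B:=b\min_{p\in\mathbb Z}\sum_{j=1}^m|h_j-p|\ .
\]
Moving a particle from $-L/2$ to $L/2$ raises every $h_j$ by one. Hence $B$ is periodic, and $|\nabla B|^2\le N_Z/4$. Put $W:=\frac34N_Z+\Delta\sum_{j<m}|N_j-\bar N_j|$. From \eqref{eq:IMS} with $G=\ue^B$ and from \eqref{eq:form} we obtain
\[
\langle W\ue^{2B}\rangle\le\epsilon\langle\ue^{2B}\rangle\ .
\]
If $W=0$, all $h_j$ are equal to the same integer and $B=0$. Otherwise $W\ge\Delta$. Therefore $\Delta(\langle\ue^{2B}\rangle-1)\le\frac\Delta2\langle\ue^{2B}\rangle$. It follows that $\langle\ue^{2B}\rangle\le2$ and $\langle W\ue^{2B}\rangle\le\Delta$, whence
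\begin{equation}\label{eq:Agmon}
\langle\ue^{2B}\rangle\le2\ ,\qquad\big\langle(N_1+\dots+N_{m-1})\,\ue^{2B}\big\rangle\le C\ell\ .
\end{equation}

\emph{Step 5: consequences.} Choose $\Theta:\R\to\R$ with $\Theta(s+1)=\Theta(s)+1$, $|\Theta'|\le2$ and $\Theta=0$ on $[-\frac14,\frac14]$. The function $G:=\Theta(m^{-1}\sum_jh_j)$ is admissible in \eqref{eq:trial}. It satisfies $|\nabla G|^2\le N/b^2$, and $\nabla G=0$ where $B<bm/4$. Thus \eqref{eq:Agmon} gives $\rs\le CL^2\ue^{-bm/2}$. For the largest $\ell\le L/2$ this proves the first assertion.

Let $x<y$ be within distance one of $I:=[-\ell+\ell^{1-\delta/2},\ell-\ell^{1-\delta/2}]$, with $y-x\ge\ell^{1-\delta/2}-2$. At least $c\ell^{\delta/2}$ zones lie inside $(x,y)$, and at least as many lie outside $[x,y]$. Moving a particle from $x$ to $y$ raises $h_j$ by one for the former and leaves it unchanged for the latter. Hence $B(x,Y)+B(y,Y)\ge c\ell^{\delta/2}$ for all $Y$. By the Cauchy--Schwarz inequality,
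\[
\Gamma_L(x,y)^2\le\ue^{-c\ell^{\delta/2}}n_B(x)\,n_B(y)\ ,\qquad n_B(x):=N\int\ue^{2B(x,Y)}\Psi(x,Y)^2\,\ud Y\ .
\]
By \eqref{eq:Agmon}, the integral of $n_B$ over $(b_1,b_m)$ is at most $C\ell$. By Lemma~\ref{lem:HO}, $\Gamma_L$ is uniformly H\"older continuous with exponent $1/2$. So $\Gamma_L(x,y)^6$ is at most a constant times the integral of $\Gamma_L^2$ over a unit square around $(x,y)$. We conclude that
\begin{equation}\label{eq:decay}
\Gamma_L(x,y)\le\exp(-\ell^{\delta/3})\qquad\text{for }x,y\in I\ ,\ |x-y|\ge\ell^{1-\delta/2}\ ,\ L\ge2\ell\ .
\end{equation}
The third assertion follows by taking the smallest $\ell\ge2|x|$.

For the second, take the largest $\ell\le L/2$, so that $|\Lambda_L\setminus I|\le CL^{1-\delta/2}$. Since $\Gamma_L$ is a positive operator, $\|\Gamma_L\|\le\|\mathbf 1_I\Gamma_L\mathbf 1_I\|+\int_{\Lambda_L\setminus I}n_L$. Both terms are at most $CL^{1-\delta/2}$, by \eqref{eq:decay}, the bound $0\le\Gamma_L(x,y)\le M$ and the Schur test.
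\end{proof}

We now show that the threshold in Theorem~\ref{thm:ins} cannot be raised.

\begin{theorem}[Superfluidity and BEC above $\mu_c$]\label{thm:sf}
Let $\mu>\mu_c$ and $\theta\in(0,\pi]$, and let $g=g(L)>0$ satisfy $gL^4\to0$. Then, in probability as $L\to\infty$,
\begin{equation}
g\rho_L\to\E[\varphi(0)^2]\ ,\qquad\frac{\|\Gamma_L\|}{N}\to1\ ,\qquad\frac{\rs}{\rho_L}\to\mathcal S(\mu):=\frac1{\E[\varphi(0)^2]\,\E[\varphi(0)^{-2}]}>0\ .
\end{equation}
Moreover, $c(\mu-\mu_c)\le\mathcal S(\mu)\le C(\mu-\mu_c)$ for $\mu_c<\mu\le\mu_c+1$.
\end{theorem}

\begin{proof}
We have $\E[\varphi(0)^{-2}]=\int_0^\infty2\epsilon^{-3}\PP(\varphi(0)\le\epsilon)\,\ud\epsilon$. By \eqref{eq:tails} this is finite, and it is of order $(\alpha-1)^{-1}$ for $\mu\le\mu_c+1$. Also $c\le\E[\varphi(0)^2]\le\mu$. With \eqref{eq:lin}, this proves the assertions on $\mathcal S$.

We may assume that $\Lambda_L$ contains a gap. Define
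\[
P:=\int_{\Lambda_L}\varphi_L^2\ ,\quad R:=\int_{\Lambda_L}\varphi_L^{-2}\ ,\quad p(x):=\frac1P\int_{-L/2}^x\varphi_L^2\ ,\quad s(x):=\frac1R\int_{-L/2}^x\varphi_L^{-2}\ ,
\]
and $d:=\sup|p-s|$. By Lemma~\ref{lem:GP}(iii), in probability,
\begin{equation}\label{eq:LLN}
P/L\to\E[\varphi(0)^2]\ ,\qquad R/L\to\E[\varphi(0)^{-2}]\ ,\qquad d\to0\ .
\end{equation}

\emph{Step 1: the mean-field operator.} Let $A_\theta:=-\partial^2+V+\varphi_L^2-\mu$ on $\Lambda_L$ with twist $\theta$, and let $\lambda_\theta$ be its lowest eigenvalue. Since $A_0\varphi_L=0$, the Rayleigh quotient of $\varphi_LF$ is
\[
\frac{\int\varphi_L^2|F'|^2\,\ud x}{\int\varphi_L^2|F|^2\,\ud x}=\frac1{PR}\,\frac{\|\partial_sF\|^2}{\int|F|^2\,\ud p}\ ,
\]
where $\|\cdot\|$ is the norm of $L^2([0,1],\ud s)$. The twist implies $\|\partial_sF\|\ge\theta\|F\|$. An integration by parts gives $\int|F|^2\,\ud p\le\|F\|^2+2d\|F\|\|\partial_sF\|$. With $F=\ue^{\mathrm i\theta s}$ as a trial function we arrive at
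\begin{equation}\label{eq:lambda}
\frac{\theta^2}{PR(1+2\pi d)}\le\lambda_\theta\le\frac{\theta^2}{PR}\le\frac{\pi^2}{L^2}\ .
\end{equation}
If $F$ is real and $\int F\,\ud p=0$, then $F$ has a zero and $\sup|F|\le\|\partial_sF\|$. Hence the second eigenvalue of $A_0$ is at least $1/(PR)$.

\emph{Step 2: energy bounds.} In this step $\theta=0$ is allowed. Put $\mathcal E:=-\frac12\int\varphi_L^4$, the minimum of the GP functional. The coherent state with wave function $g^{-1/2}\varphi_L\ue^{\mathrm i\theta s}$ gives
\begin{equation}\label{eq:up}
gE_L(\theta)\le\mathcal E+\theta^2/R\ .
\end{equation}
For the lower bound, divide $\Lambda_L$ into equal cells of length $b\in[\sqrt g/2,\sqrt g]$. We apply Lemma~\ref{lem:cell}(ii) in each cell. For every function $\lambda$ that is constant on the cells and satisfies $|\lambda|\le\mu+1$, this gives the form inequality
\[
-\sqrt g\sum_i\partial_i^2+g\sum_{i<j}\delta(y_i-y_j)\ge\sum_i\lambda(y_i)-\frac1{2g}\int\lambda^2-\frac{CL}{\sqrt g}\ .
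\]
For $|t|\le1/2$ we take as $\lambda$ the cell averages of $\varphi_L^2-t+C_1\sqrt g$. By the Lipschitz bound in Lemma~\ref{lem:GP}(i), we can fix $C_1$ such that $\lambda\ge\varphi_L^2-t+\mu\sqrt g$. Since $V\ge0$, it follows that
\[
-(1-\sqrt g)\partial^2+V+\lambda-\mu\ge(1-\sqrt g)A_\theta-t\ .
\]
Jensen's inequality gives $\int\lambda^2\le\int(\varphi_L^2-t)^2+CL\sqrt g$. In every $N$-particle sector we thus have
\begin{equation}\label{eq:low}
gK_L(\theta)\ge\mathcal E+g(1-\sqrt g)\sum_iA_\theta^{(i)}+t(P-gN)-\tfrac12t^2L-CL\sqrt g\ ,
\end{equation}
where $A_\theta^{(i)}$ acts on the $i$th particle.

\emph{Step 3: the limits.} For $t=(1-\sqrt g)\lambda_\theta$ the terms proportional to $N$ in \eqref{eq:low} are non-negative. With \eqref{eq:lambda} this gives
\[
gE_L(\theta)\ge\mathcal E+\frac{(1-\sqrt g)\theta^2}{(1+2\pi d)R}-CL^{-3}-CL\sqrt g\ .
\]
We combine this with \eqref{eq:up}, both at $\theta$ and at $0$, and use $L/R\le\mu$. The result is
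\[
\big|g\rs-L/R\big|\le C\theta^{-2}\big(d+L^{-2}+L^2\sqrt g\big)\ ,
\]
which tends to zero in probability.

Next we evaluate \eqref{eq:low} at $\theta=0$ in the ground state and use \eqref{eq:up}. The choices $t=\pm g^{1/4}$ give $|gN-P|\le CLg^{1/4}$. In view of \eqref{eq:LLN}, this proves the first and the third limit. The choice $t=0$ gives $g\langle\sum_iA_0^{(i)}\rangle\le CL\sqrt g$. By Step~1, the fraction of particles outside the state $\varphi_L/\sqrt P$ is then at most $CL\sqrt g\,PR/(gN)$. This is of order $L^2\sqrt g$ in probability, which proves the second limit.
\end{proof}

Taking, for instance, $g=L^{-5}$ in Theorem~\ref{thm:sf} and comparing with Theorem~\ref{thm:ins}, we obtain a description of the transition that refers to no particular scaling.

\begin{cor}[The phase transition]\label{cor:main}
Let $\mathcal S_L:=\sup_{g>0}\rs/\rho_L$. Then $\mathcal S_L$ tends to zero in probability if and only if $\mu\le\mu_c$, and in this case it does so almost surely. For $\mu_c<\mu\le\mu_c+1$,
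\[
\lim_{L\to\infty}\PP\big(c(\mu-\mu_c)\le\mathcal S_L\le C(\mu-\mu_c)\big)=1\ .
\]
\end{cor}

\subsection*{Conclusion}

The onset of superfluidity in the interacting LS model is determined by a linear one-particle problem, and it occurs at the largest zero $\mu_c$ of the series \eqref{eq:D}. Below $\mu_c$ every repulsive coupling produces an insulator, and for almost every such $\mu$ no condensate is left in the ground state. Above $\mu_c$ a weak repulsion produces an extended condensate with a positive superfluid fraction. We have not proved that superfluidity above $\mu_c$ survives the limit $L\to\infty$ at fixed small $g$; this would require control of quantum phase slips on all scales. Our results show that the true critical chemical potential at coupling $g$ is at least $\mu_c$, and we expect it to converge to $\mu_c$ as $g\to0$.

\appendix
\section{Appendix}

The first two lemmas concern the many-body problem. We start with a local bound on the energy.

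\begin{lemma}\label{lem:cell}
Let $I$ be an interval of length $b$, $\epsilon>0$, $n\ge1$ and $y:=g(n-1)/b$. As forms on $H^1(I^n)$,
\[
-\epsilon\sum_i\partial_i^2+g\sum_{i<j}\delta(y_i-y_j)\ge e(n):=\frac{ny}{2+yb^2/\epsilon}\ .
\]
With $e(0):=0$, the following holds for all $A\ge1$ and $n\ge0$.
\begin{enumerate}
\item[(i)] If $Ab^2\le\epsilon/2$, then $e(n)\ge A(n-1-4Ab/g)$.
\item[(ii)] If $\epsilon=\sqrt g\le1/(2A)$ and $\sqrt g/2\le b\le\sqrt g$, then $e(n)\ge\lambda n-b\lambda^2/(2g)-C(A)$ for all $|\lambda|\le A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n\ge2$. For $f\in H^1(I)$, $x\in I$ and $t>0$,
\[
\|f\|^2\le b\big(|f(x)|+\sqrt b\,\|f'\|\big)^2\le(b/g+b^2/t)\big(g|f(x)|^2+t\|f'\|^2\big)\ .
\]
We apply this in the variable $y_i$, with $x=y_j$ and $t=2\epsilon/(n-1)$. Summing over all ordered pairs $i\ne j$ and dividing by two gives the form bound.

In both (i) and (ii) we have $Ab^2\le\epsilon/2$. Hence $y\ge4A$ implies $e(n)\ge An$, and both claims hold in this case. If $y<4A$, then $n<1+4Ab/g$, which proves (i). In the setting of (ii) this gives $n\sqrt g\le C(A)$. Therefore
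\[
e(n)\ge\frac{ny}2-\frac{ny^2b^2}{4\epsilon}\ge\frac{gn^2}{2b}-C(A)\ge\lambda n-\frac{b\lambda^2}{2g}-C(A)\ .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:HO}
Let $S$ be the ring with $\theta=0$, or an interval with Neumann conditions and $|S|\ge1$. Let $U:S\to[0,1]$ be measurable, and let $\Psi$ be a grand-canonical ground state on $S$ for the potential $V-U$. Put $\psi(x):=\sqrt N\Psi(x,\cdot)$, $n:=\|\psi\|^2$ and $w:=\sqrt n$. Then
\[
w''\ge(V-U-\mu)w
\]
in the sense of distributions. At a Neumann endpoint that is not an atom, the inward derivative of $w$ is non-negative. Moreover, with $M:=C(\mu)(1+g^{-1})$ and $C(\mu)$ non-decreasing,
\[
n(x)\le M\ ,\qquad\|\psi(x)-\psi(x')\|^2\le M|x-x'|\quad\text{for }|x-x'|\le1\ .
\]
\end{lemma}

\begin{proof}
We may assume $N\ge1$. Let $E_N$ be the $N$-particle ground-state energy. Since $N$ is optimal, $E_N-E_{N-1}\le\mu$. We test the eigenvalue equation with $\sum_i\eta(y_i)\Psi$, where $0\le\eta\in H^1(S)$. By symmetry this amounts to testing with $N\eta(y_1)\Psi$. The terms of the Hamiltonian that do not involve $y_1$ contribute at least $E_{N-1}\int\eta n$. With $n_2(x):=N(N-1)\|\Psi(x,x,\cdot)\|^2$ we obtain
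\begin{equation}\label{eq:HO}
\int\eta\big(\|\psi'\|^2+gn_2\big)+\frac12\int\eta'n'+\int\eta n\,(V-U-\mu)\le0\ .
\end{equation}
For $0\le\chi\in H^1(S)$ and $\kappa>0$ choose $\eta=\chi/w_\kappa$, where $w_\kappa:=\sqrt{n+\kappa}$. Then $\frac12\eta'n'=\chi'w_\kappa'-\eta(w_\kappa')^2$ and $|w_\kappa'|\le\|\psi'\|$. Letting $\kappa\searrow0$ gives
\[
\int\chi'w'+\int\chi w\,(V-U-\mu)\le0\ .
\]
This is the differential inequality. Letting $\chi$ concentrate at an endpoint gives the sign of the derivative there.

Next choose $\eta=\exp(-\operatorname{dist}(x,\cdot))$. Since $|\eta'|\le\eta$ and $|n'|\le\|\psi'\|^2+n$, inequality \eqref{eq:HO} implies
\begin{equation}\label{eq:weighted}
\int\eta\big(\tfrac12\|\psi'\|^2+gn_2\big)\le\big(\mu+\tfrac32\big)\int\eta n\ .
\end{equation}
Let $A:=2\ue(\mu+\frac32)$ and divide $S$ into equal cells $I$ of length $b\in[\frac14A^{-1/2},\frac12A^{-1/2}]$. Lemma~\ref{lem:cell}(i) with $\epsilon=\frac12$ gives
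\[
\int_I\big(\tfrac12\|\psi'\|^2+gn_2\big)\ge A\Big(\int_In-1-4Ab/g\Big)\ .
\]
We multiply by $\min_I\eta\ge\ue^{-1}\max_I\eta$ and sum over the cells. The left-hand side of \eqref{eq:weighted} is thus at least $2(\mu+\frac32)\int\eta n-C(1+g^{-1})$. Hence $\int\eta(n+\|\psi'\|^2)\le C(1+g^{-1})$. The remaining claims follow from the one-dimensional Sobolev inequality.
\end{proof}

Subsolutions are compared with solutions in the following way.

\begin{lemma}\label{lem:comp}
Let $W$ be a signed Radon measure. Suppose that $w\ge0$ and $u>0$ are continuous on $[x,x')$, with $w''\ge Ww$ and $u''=Wu$ in the interior. If $u'(x+)=0\le w'(x+)$, then $w/u$ is non-decreasing.

In particular, let $x\notin X$ and $0<\ell\le\infty$. If $w\ge0$ is continuous and $w''\ge(V-\mu)w$ within distance $\ell$ of $x$, then
\[
w(x)\min\{T_+^\ell(x),T_-^\ell(x)\}\le\sup w\ .
\]
\end{lemma}

\begin{proof}
The Wronskian $w'u-wu'=u^2(w/u)'$ has the non-negative distributional derivative $u(w''-Ww)$, and it is non-negative at $x+$. For the second claim note that $w'(x-)\le w'(x+)$. Hence $w'(x+)\ge0$ or $w'(x-)\le0$, and the first claim applies on at least one side of $x$.
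\end{proof}

The next lemma contains what we need about the GP equation. We extend $\varphi_L$ periodically, so that it solves \eqref{eq:GP} on $\R$ for the periodized configuration of atoms.

\begin{lemma}\label{lem:GP}
Let $\phi,\widetilde\phi:\R\to(0,k]$ solve \eqref{eq:GP} for two locally finite configurations of atoms.
\begin{enumerate}
\item[(i)] One has $|\phi'|\le3\mu/2$ and $|\phi'(x\pm)|\le\big(1+V([x-1,x+1])\big)\phi(x)$. Every positive solution of \eqref{eq:GP} on a gap takes a value of at least $\sqrt{3\mu/4}$ there.
\item[(ii)] Suppose that the two configurations agree on an interval containing $x$ and $m\ge1$ disjoint gaps on each side of $x$. Then $|\ln\widetilde\phi(x)-\ln\phi(x)|\le C/m$.
\item[(iii)] Almost surely, \eqref{eq:GP} has a unique solution $\varphi:\R\to(0,k]$, and it is stationary and ergodic. If $\beta\in\{2,-2\}$ and $\E[\varphi(0)^\beta]<\infty$, then
\[
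\sup_{x\in\Lambda_L}\frac1L\Big|\int_{-L/2}^x\big(\varphi_L(y)^\beta-\E[\varphi(0)^\beta]\big)\,\ud y\Big|\to0\qquad\text{in probability.}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first bound follows from $\phi''\ge-k^3$ and $0<\phi\le k$ by a Taylor expansion over the distance $1/k$. The function $z:=\phi'/\phi$ satisfies $z'\le V-z^2$. Suppose that $z(x\pm)<-1-V([x-1,x+1])$. Then $y(s):=z(s+)+V((s,x+1])$ is continuous, with $y(x)<-1$ and $y'\le-y^2$. It would reach $-\infty$ before $x+1$, which is impossible. The opposite bound follows by reflection. On a gap, multiply \eqref{eq:GP} by the lowest Dirichlet mode $s\ge0$, whose eigenvalue is $\mu/4$, and integrate by parts. This gives $\int s\phi\,(3\mu/4-\phi^2)\le0$ and hence the last claim.

(ii) Let $p:=\widetilde\phi/\phi$. By symmetry we may assume $p(x)>1$. On the given interval the Wronskian $\phi^2p'$ is continuous, is bounded by $3k^3$, and has derivative $\phi^4p(p^2-1)$. Therefore $p\ge p(x)$ on at least one side of $x$. By (i), the integral of $\phi^4$ over any gap is at least $c$. Integrating over that side gives $cm(p(x)-1)\le6k^3$.

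(iii) By (ii), $\ln\varphi_L$ converges locally uniformly almost surely. The limit of $\varphi_L$ solves \eqref{eq:GP}, and (ii) also gives uniqueness. Thus $\varphi$ is a translation-covariant function of $X$, so it is stationary and ergodic. By the ergodic theorem, the stated convergence holds with $\varphi$ in place of $\varphi_L$.

Given $\eta>0$, choose $m$ with $C/m\le\eta$. Then choose $\ell$ such that, with probability at least $1-\eta$, both end pieces of $\Lambda_L$ of length $\ell$ contain $m$ disjoint gaps. On this event $|\ln(\varphi_L/\varphi)|\le\eta$ between the end pieces. On the end pieces, (i) bounds $|\ln\varphi_L|$ and $|\ln\varphi|$ in terms of $\ell$ and the number of atoms within distance $\ell+1$ of $\pm L/2$. The law of this number does not depend on $L$ for large $L$. The end pieces therefore contribute $O(1)$ in probability to the integrals, and the claim follows.
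\end{proof}

We turn to the operators $\cK_q$. For a locally Lipschitz function $h$ and $F=r^q\ue^{-\nu\tau(z)}h(z)$, the description of the process in Section~\ref{sec:prel} gives
\begin{equation}\label{eq:gen}
\cL F=(\mu+z^2)\,r^q\ue^{-\nu\tau(z)}\big[Q_q(z)h(z+\gamma)-h'(z)\big]\ .
\end{equation}

\begin{lemma}\label{lem:K}
\begin{enumerate}
\item[(i)] There is a unique $\alpha(\mu)>0$ with $\sigma(\alpha,\mu)=1$, and it is locally Lipschitz continuous in $\mu$. One has $\sigma(q,\mu)<1$ for $q<\alpha$ and $\sigma(q,\mu)>1$ for $q>\alpha$.
\item[(ii)] There is a non-decreasing $C^1$ function $f_q:\R\to(0,1]$ with $f_q(-\infty)=0$, depending continuously on $(q,\mu)$ in the supremum norm, such that $F_q:=r^q\ue^{-\nu\tau(z)}f_q(z)$ satisfies
\[
\cL F_q(u,v)=\nu\big(1-\sigma(q,\mu)^{-1}\big)F_q(u,v+\gamma u)\ ,\qquad|u\,\partial_vF_q|\le Cr^q\ ,
\]
with $C$ locally uniform in $q$.
\item[(iii)] If $\sigma(1,\mu)=1$, then $D(\mu)=0$. If $\sigma(1,\mu)<1$, then $D(\mu)\ne0$.
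\end{enumerate}
\end{lemma}

\begin{proof}
(i) The operator $\cK_q$ preserves positivity, so $\|\cK_q^n\|=(\cK_q^n1)(\infty)$. Hence
\begin{equation}\label{eq:sigma}
\sigma(q,\mu)=\lim_{n\to\infty}\Big(\int_{w_{i+1}<w_i+\gamma}\ \prod_{i=1}^nQ_q(w_i)\,\ud w\Big)^{1/n}\ .
\end{equation}
Restricting all $w_i$ to one interval of length $\gamma$ gives
\begin{equation}\label{eq:sigmalow}
\sigma(q,\mu)\ge\int_x^{x+\gamma}Q_q(w)\,\ud w>0\qquad\text{for all }x\in\R\ .
\end{equation}
Since $\xi>1$ on $(0,\gamma)$, it follows that $\sigma(q,\mu)\to\infty$ as $q\to\infty$. The function $h:=\ue^{\nu\tau}$ satisfies $\cK_0h=h-1\le(1-\ue^{-\pi\nu/k})h$, so $\sigma(0,\mu)\le1-\ue^{-\pi\nu/k}<1$. By \eqref{eq:sigma} and H\"older's inequality, $\ln\sigma$ is convex in $q$. This gives existence, uniqueness and the two inequalities.

The function $\ln Q_q(z)$ is locally Lipschitz in $(q,\mu)$, uniformly in $z$. By \eqref{eq:sigma}, so is $\ln\sigma$. Convexity gives $|\ln\sigma(q,\mu)|\ge|q-\alpha(\mu)|\,|\ln\sigma(0,\mu)|/\alpha(\mu)$. Together these facts show that $\alpha$ is locally Lipschitz.

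(ii) By the Arzel\`a--Ascoli theorem, $\cK_q$ is compact. The Krein--Rutman theorem \cite{KR} states that a compact, positivity preserving operator on $C([-\infty,\infty])$ with spectral radius $\sigma>0$ has a non-negative eigenfunction with eigenvalue $\sigma$. Such an eigenfunction $f_q$ satisfies $f_q(-\infty)=0$ and $\sigma f_q'=Q_qf_q(\cdot+\gamma)\ge0$. We normalize it by $f_q(\infty)=1$. If $f_q(x)=0$, then $f_q(x+\gamma)=0$, and iteration contradicts the normalization. So $f_q>0$ on $\R$.

For $\lambda>0$, iteration shows that the Volterra equation
\[
f(z)=1-\lambda\int_z^\infty Q_q(w)f(w+\gamma)\,\ud w
\]
has the unique bounded solution
\begin{equation}\label{eq:series}
f(z)=1+\sum_{n\ge1}(-\lambda)^n\int_{w_1>z,\ w_{i+1}>w_i+\gamma}\ \prod_{i=1}^nQ_q(w_i)\,\ud w\ .
\end{equation}
For $\lambda=1/\sigma$ this solution is $f_q$, which proves the continuous dependence. The formula for $\cL F_q$ follows from \eqref{eq:gen}. The last bound follows from
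\[
u\,\partial_vF_q=\frac{qz-\nu}{\mu+z^2}\,F_q+r^q\ue^{-\nu\tau(z)}f_q'(z)\ .
\]

(iii) For $q=\lambda=1$ the function \eqref{eq:series} has $f(-\infty)=D(\mu)$. If $\sigma(1,\mu)=1$, it equals $f_1$, so $D(\mu)=0$. Conversely, if $D(\mu)=0$, then $\cK_1f=f$ and hence $\sigma(1,\mu)\ge1$.
\end{proof}

The last lemma shows that the nonlinearity does not change the exponent $\alpha$.

\begin{lemma}\label{lem:nonlin}
Let $y$ be the maximal solution of \eqref{eq:GP} to the right of $0$ with deterministic data $y(0)=u_0>0$ and $y'(0+)=v_0$. The probability that $y$ has no zero is at most $C(\mu u_0^2+v_0^2)^{\alpha/2}$.
\end{lemma}

\begin{proof}
The pair $(y,y')$ is a Markov process with generator $\widehat\cL:=\cL+u^3\partial_v$. We construct a supermartingale for it. Let $q:=\alpha+1$, so that $\sigma(q,\mu)>1$. By Lemma~\ref{lem:K}(ii), $\cL F_q\ge0$ everywhere, and $\cL F_q\ge c(z_0)r^q$ on $\{z\ge-z_0\}$ for every $z_0>0$. Furthermore,
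\[
\cL\big(-r^q\tau(z)\big)=r^q\big[1-\nu\xi(z)^q\tau(z+\gamma)+\nu\tau(z)\big]\ .
\]
This is at least $-Cr^q$ everywhere, and at least $r^q/2$ on $\{z\le-z_0\}$ if $z_0$ is large. For small $\kappa>0$ the function $G:=F_q-\kappa r^q\tau(z)$ therefore satisfies
\[
\cL G\ge cr^{\alpha+1}\ ,\qquad|G|+|u\,\partial_vG|\le Cr^{\alpha+1}\ .
\]
Set $\Phi:=F_\alpha-G$. Since $ku\le r$, we have $\widehat\cL\Phi\le-cr^{\alpha+1}+Cr^{\alpha+2}$ for $r\le1$. We can thus choose $r_0\in(0,\mu/2)$, locally uniformly in $\mu$, such that on $\{r\le\ue^{\gamma/(2k)}r_0\}$
\[
\widehat\cL\Phi\le0\ ,\qquad|\Phi|\le Cr^\alpha\ ,\qquad\Phi\ge cr^\alpha\ \text{ if }v\ge0\ .
\]
Moreover, $\Phi$ tends to zero as $z\to-\infty$, that is, at a zero of $y$.

We may assume that initially $r<r_0$. Stop the process when $y=0$ or $r\ge r_0$. Up to that time $y\le k/2$. By Lemma~\ref{lem:GP}(i), the process is stopped at the latest in the first gap. Between atoms $(r^2)'=2vu^3$, and $r$ increases at an atom only if $v>0$ afterwards. If the process is stopped because $r\ge r_0$, then $v\ge0$ and $r\le\ue^{\gamma/(2k)}r_0$, so that $\Phi\ge cr_0^\alpha$. By optional stopping, this case has probability at most $\Phi(u_0,v_0)/(cr_0^\alpha)$. In the other case $y$ has a zero.
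\end{proof}

{\small
\begin{thebibliography}{KMSY15}

\bibitem[Agm82]{Ag} S.~Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.

\bibitem[AKPR04]{AKPR} E.~Altman, Y.~Kafri, A.~Polkovnikov, and G.~Refael, \emph{Phase transition in a system of one-dimensional bosons with strong disorder}, Phys. Rev. Lett. \textbf{93} (2004), 150402.

\bibitem[BKPS26]{BKPS} C.~Boccato, J.~Kerner, M.~Pechmann, and W.~Spitzer, \emph{Existence and absence of Bose--Einstein condensation in the interacting random Kac--Luttinger model}, arXiv:2606.30277.

\bibitem[FL60]{FL} H.~L. Frisch and S.~P. Lloyd, \emph{Electron levels in a one-dimensional random lattice}, Phys. Rev. \textbf{120} (1960), 1175.

\bibitem[FLRT18]{FLRT} Y.~V. Fyodorov, P.~Le~Doussal, A.~Rosso, and C.~Texier, \emph{Exponential number of equilibria and depinning threshold for a directed polymer in a random potential}, Ann. Phys. \textbf{397} (2018), 1.

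\bibitem[FNP09]{FNP} G.~M. Falco, T.~Nattermann, and V.~L. Pokrovsky, \emph{Weakly interacting Bose gas in a random environment}, Phys. Rev. B \textbf{80} (2009), 104515.

\bibitem[FWGF89]{FWGF} M.~P.~A. Fisher, P.~B. Weichman, G.~Grinstein, and D.~S. Fisher, \emph{Boson localization and the superfluid-insulator transition}, Phys. Rev. B \textbf{40} (1989), 546.

\bibitem[FWS09]{FWS09} L.~Fontanesi, M.~Wouters, and V.~Savona, \emph{Superfluid to Bose-glass transition in a 1D weakly interacting Bose gas}, Phys. Rev. Lett. \textbf{103} (2009), 030403.

\bibitem[FWS11]{FWS11} L.~Fontanesi, M.~Wouters, and V.~Savona, \emph{Fragmentation and the Bose-glass phase transition of the disordered one-dimensional Bose gas}, Phys. Rev. A \textbf{83} (2011); arXiv:1010.3137.

\bibitem[GS88]{GS} T.~Giamarchi and H.~J. Schulz, \emph{Anderson localization and interactions in one-dimensional metals}, Phys. Rev. B \textbf{37} (1988), 325.

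\bibitem[HH77]{HO} M.~Hoffmann-Ostenhof and T.~Hoffmann-Ostenhof, \emph{``Schr\"odinger inequalities'' and asymptotic behavior of the electron density of atoms and molecules}, Phys. Rev. A \textbf{16} (1977), 1782.

\bibitem[Kes73]{Ke} H.~Kesten, \emph{Random difference equations and renewal theory for products of random matrices}, Acta Math. \textbf{131} (1973), 207.

\bibitem[KMSY15]{KMSY} M.~K\"onenberg, T.~Moser, R.~Seiringer, and J.~Yngvason, \emph{Superfluid behavior of a Bose--Einstein condensate in a random potential}, New J. Phys. \textbf{17} (2015), 013022.

\bibitem[KP21]{KP} J.~Kerner and M.~Pechmann, \emph{On the effect of repulsive pair interactions on Bose--Einstein condensation in the Luttinger--Sy model}, Proc. Amer. Math. Soc. \textbf{149} (2021); arXiv:2007.06448.

\bibitem[KPS19a]{KPS19a} J.~Kerner, M.~Pechmann, and W.~Spitzer, \emph{Bose--Einstein condensation in the Luttinger--Sy model with contact interaction}, Ann. Henri Poincar\'e \textbf{20} (2019); arXiv:1804.07697.

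\bibitem[KPS19b]{KPS19b} J.~Kerner, M.~Pechmann, and W.~Spitzer, \emph{On Bose--Einstein condensation in the Luttinger--Sy model with finite interaction strength}, J. Stat. Phys. \textbf{174} (2019); arXiv:1808.10811.

\bibitem[KPS20]{KPS20} J.~Kerner, M.~Pechmann, and W.~Spitzer, \emph{On a condition for type-I Bose--Einstein condensation in random potentials in $d$ dimensions}, J. Math. Pures Appl. \textbf{143} (2020), 287.

\bibitem[KR48]{KR} M.~G. Krein and M.~A. Rutman, \emph{Linear operators leaving invariant a cone in a Banach space}, Uspekhi Mat. Nauk \textbf{3} (1948), no.~1, 3.

\bibitem[Leg70]{Le} A.~J. Leggett, \emph{Can a solid be ``superfluid''?}, Phys. Rev. Lett. \textbf{25} (1970), 1543.

\bibitem[LS73]{LS} J.~M. Luttinger and H.~K. Sy, \emph{Bose--Einstein condensation in a one-dimensional model with random impurities}, Phys. Rev. A \textbf{7} (1973), 712.

\bibitem[LSSY05]{LSSY} E.~H. Lieb, R.~Seiringer, J.~P. Solovej, and J.~Yngvason, \emph{The mathematics of the Bose gas and its condensation}, Birkh\"auser, 2005.

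\bibitem[LZ07]{LZ} O.~Lenoble and V.~A. Zagrebnov, \emph{Bose--Einstein condensation in the Luttinger--Sy model}, Markov Process. Related Fields \textbf{13} (2007), 441.

\bibitem[Pec20]{Pe} M.~Pechmann, \emph{On Bose--Einstein condensation in one-dimensional noninteracting Bose gases in the presence of soft Poisson obstacles}, arXiv:2012.15757.

\bibitem[PO56]{PO} O.~Penrose and L.~Onsager, \emph{Bose--Einstein condensation and liquid helium}, Phys. Rev. \textbf{104} (1956), 576.

\bibitem[PPS13]{PPS} L.~Pollet, N.~V. Prokof'ev, and B.~V. Svistunov, \emph{Classical-field renormalization flow of one-dimensional disordered bosons}, Phys. Rev. B \textbf{87} (2013), 144203.

\bibitem[SW16]{SW} R.~Seiringer and S.~Warzel, \emph{Decay of correlations and absence of superfluidity in the disordered Tonks--Girardeau gas}, New J. Phys. \textbf{18} (2016), 035002.

\bibitem[SYZ12]{SYZ} R.~Seiringer, J.~Yngvason, and V.~A. Zagrebnov, \emph{Disordered Bose--Einstein condensates with interaction in one dimension}, J. Stat. Mech. (2012), P11007.

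\bibitem[Szn23]{Sz} A.-S. Sznitman, \emph{On the spectral gap in the Kac--Luttinger model and Bose--Einstein condensation}, Stochastic Process. Appl. \textbf{166} (2023); arXiv:2203.08123.

\bibitem[VA12]{VA} R.~Vosk and E.~Altman, \emph{Superfluid-insulator transition of ultracold bosons in disordered one-dimensional traps}, Phys. Rev. B \textbf{85} (2012); arXiv:1104.2063.

\bibitem[YPPS16]{YPPS} Z.~Yao, L.~Pollet, N.~Prokof'ev, and B.~Svistunov, \emph{Superfluid--insulator transition in strongly disordered one-dimensional systems}, New J. Phys. \textbf{18} (2016); arXiv:1601.06185.

\end{thebibliography}}

\end{document}
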